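\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\F}{\mathcal F}

\title{A short proof of uniform convergence rates\\ for a class of martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Wang and Chan (2014) on the uniform convergence rate of kernel-weighted martingales. One elementary inequality for the exponential function replaces the truncation, recentring, martingale tail inequality and strong laws of the original argument. It yields the bound in probability and the almost sure bound together. For errors with conditional moments of order $2p>2$, the proof works under weaker growth conditions, which cannot be relaxed further. At the endpoint $p=1$, the almost sure assertion of Wang and Chan is false as stated, and we give a counterexample and a corrected version. An application to the Nadaraya--Watson estimator is included.
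\end{abstract}

\section{Introduction}

Given real errors $u_t$ and $R^d$-valued regressors $x_t$, consider the sum
\begin{equation}\label{S}
S_n(x)=\sum_{t=1}^n u_t\,f[(x_t+x)/h],\qquad x\in R^d,
\end{equation}
where $f$ is a real function and $h=h_n$ is a bandwidth. When $f$ is a kernel, the size of $S_n(x)$ over a range of $x$ governs the uniform error of a kernel regression estimator.

For mixing data, uniform bounds on such sums were obtained by Hansen \cite{hansen} and Kristensen \cite{kristensen}, among others. In the non-stationary case, Gao, Kanaya, Li and Tj{\o}stheim \cite{gao} treated null recurrent Markov chains, and Chan and Wang \cite{cw} and Duffy \cite{duffy} treated integrated regressors. Wang and Chan \cite[Theorem 2.1]{wc} proved a general result for martingale difference errors: if $\sum_{t\le n}f^2[(x_t+x)/h]$ is uniformly of order $c_n$, then $S_n(x)$ is uniformly of order $(c_n\log n)^{1/2}$.

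Their proof passes to a grid, truncates the errors at $(c_n/\log n)^{1/2}$, recentres them, and controls two remainders by strong laws. It then applies a martingale inequality of Freedman's type \cite{freedman,delapena}, once for each mode of convergence. We know of no simpler proof in the literature; see \cite[Section 2.3]{duffy} for a later discussion of the argument.

The purpose of this paper is to give one. We keep the grid and replace the other steps by the inequality
\begin{equation}\label{intro}
\exp\bigl(z-T^{1-2p}|z|^{2p}\bigr)\le 1+z+z^2+e^T|z|^{2p},\qquad z\in R,\ T>0,\ p\ge1,
\end{equation}
whose verification takes two lines. It gives a single bound on the sample paths, from which both modes of convergence can be read off. Beyond elementary properties of conditional expectation, the proof uses only Markov's inequality and the Borel--Cantelli lemma. It establishes every assertion of \cite[Theorem 2.1]{wc} except the almost sure one at $p=1$, which we show to be false without a further condition.

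Inequality (\ref{intro}) combines two known ideas. The first is to compensate large increments by subtracting a power of them in the exponent. This is used by Dzhaparidze and van Zanten \cite{dvz}, Bercu and Touati \cite{bt} and Delyon \cite{delyon}. The closest form known to us is that of Fan, Grama and Liu \cite{fgl}, who use $\exp\{z-(z^+)^\beta\}\le1+z+(z^-)^\beta$ for $1<\beta<2$. The second idea, due to Fuk and Nagaev \cite{fn}, is to charge small values to the variance and intermediate values to a higher moment. For independent vectors, the logarithmic gain that it brings also appears in the maximal inequalities of Chang \cite{chang} and the work cited there. None of these results is used in our proofs.

Section \ref{sec2} states the uniform bounds and discusses their conditions. Section \ref{sec3} applies them to non-linear cointegrating regression, and Section \ref{sec4} contains the proofs. We write $\|x\|=\max_{i\le d}|x_i|$, and $C$ stands for a positive constant whose value may change.

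\section{Main results}\label{sec2}

\subsection{Uniform convergence for a class of martingales}

Fix $p\ge1$. The first three assumptions are those of \cite{wc}.

\begin{assumption}\label{a1}
With $\F_t=\sigma(x_1,\ldots,x_{t+1},u_1,\ldots,u_t)$, we have $E(u_t\mid\F_{t-1})=0$ and $\sup_{t\ge1}E(|u_t|^{2p}\mid\F_{t-1})<\infty$, a.s.
\end{assumption}

\begin{assumption}\label{a2}
The function $f$ is bounded and Lipschitz on $R^d$.
\end{assumption}

\begin{assumption}\label{a3}
For positive constants $c_n\uparrow\infty$ and $b_n=O(n^k)$, where $k>0$,
\[
V_n:=\sup_{\|x\|\le b_n}\sum_{t=1}^n f^2[(x_t+x)/h]=O_P(c_n).
\]
\end{assumption}

For $n\ge2$, put
\[
B_n=(c_n\log n)^{1/2},\qquad U_n=\sum_{t=1}^n|u_t|^{2p},\qquad
r_n=\begin{cases}c_n,&p=1,\\ B_n^{2p},&p>1.\end{cases}
\]

\begin{assumption}\label{a4}
$h\to0$, $nh\to\infty$ and $n=O(r_n)$.
\end{assumption}

In place of $n=O(r_n)$, Wang and Chan assume
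\begin{equation}\label{old}
n\,c_n^{-p}\log^{p-1}n=O(1).
\end{equation}
The two conditions coincide for $p=1$. For $p>1$, (\ref{old}) says that $n\log^{2p-1}n=O(r_n)$, so Assumption \ref{a4} is weaker. Our main result is as follows.

\begin{theorem}\label{main}
If Assumptions \ref{a1}--\ref{a4} hold, then
\begin{equation}\label{inprob}
\sup_{\|x\|\le b_n}|S_n(x)|=O_P\bigl[(c_n\log n)^{1/2}\bigr].
\end{equation}
Suppose also that $V_n=O(c_n)$, a.s., and that
\begin{equation}\label{extra}
\sum_{n\ge2}r_n^{-1}<\infty\qquad\text{or}\qquad U_n=O(r_n),\quad\text{a.s.}
\end{equation}
Then
\begin{equation}\label{as}
\sup_{\|x\|\le b_n}|S_n(x)|=O\bigl[(c_n\log n)^{1/2}\bigr],\qquad\text{a.s.}
\end{equation}
\end{theorem}

For $p>1$, the series $\sum_{n\ge2}(n\log^{2p-1}n)^{-1}$ converges, so (\ref{old}) implies (\ref{extra}). The theorem of Wang and Chan, corrected at $p=1$, is therefore a special case.

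\begin{cor}\label{wcthm}
Suppose that Assumptions \ref{a1}--\ref{a3} and (\ref{old}) hold, $h\to0$ and $nh\to\infty$. Then (\ref{inprob}) holds for every $p\ge1$. If moreover $V_n=O(c_n)$, a.s., then (\ref{as}) holds for every $p>1$. It also holds for $p=1$ provided that $\sum_{t\le n}u_t^2=O(c_n)$, a.s.
\end{cor}

\subsection{Necessity of the conditions}

The next result shows that the proviso in Corollary \ref{wcthm} cannot be dropped. It also shows that, for $p>1$, neither $n=O(r_n)$ nor $\sum r_n^{-1}<\infty$ can be replaced in Theorem \ref{main} by a weaker condition on $c_n$.

\begin{theorem}\label{sharp}
Let $p\ge1$ and $0<c_n\uparrow\infty$. Take $d=1$, $x_t=t$, $f(x)=\max(1-|x|,0)$, $h=1/(2\sqrt n)$ and $b_n=n$. Then $V_n\le1$, and in each case below there are independent symmetric errors $u_t$ with $E|u_t|^{2p}=1$ and the stated property.
\begin{enumerate}
\item[(i)] If $\sum_{n\ge2}B_n^{-2p}=\infty$, then $\limsup_n B_n^{-1}\sup_{|x|\le b_n}|S_n(x)|=\infty$, a.s.
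\item[(ii)] If $nB_n^{-2p}$ is unbounded, then (\ref{inprob}) fails.
\end{enumerate}
\end{theorem}

\begin{rem}
Take $p=1$ and $c_n=n$ in part (i). All hypotheses of the almost sure part of \cite[Theorem 2.1]{wc} hold, but its conclusion fails. The gap is in display (4.4) of \cite{wc}, which uses $U_n=O(n)$, a.s. This does not follow from Assumption \ref{a1} for any $p$. For instance, the errors (\ref{errors}) below, with $a_t=t\log t$ for $t\ge3$, satisfy $|u_t|^{2p}=t\log t$ infinitely often. Whenever $U_n=O(n)$ does hold a.s., so does (\ref{extra}). Thus Theorem \ref{main} covers every case in which that step of \cite{wc} is valid, and for $p>1$ it does without the step.
\end{rem}

\section{Application in non-linear cointegrating regression}\label{sec3}

Let $d=1$ and $y_t=m(x_t)+u_t$, where the regressor $x_t$ may be non-stationary. For a non-negative Lipschitz kernel $K$ with compact support, the Nadaraya--Watson estimator of $m$ is
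\[
\hat m(x)=\frac1{D_n(x)}\sum_{t=1}^n y_tK[(x_t-x)/h],\qquad D_n(x)=\sum_{t=1}^nK[(x_t-x)/h].
\]

\begin{assumption}\label{a5}
For positive constants $c_n\uparrow\infty$ and $b_n=O(n^k)$, where $k>0$,
\[
\sup_{|x|\le b_n}D_n(x)=O_P(c_n),\qquad\Bigl\{\inf_{|x|\le b_n}D_n(x)\Bigr\}^{-1}=O_P(c_n^{-1}).
\]
\end{assumption}

\begin{assumption}\label{a6}
For some $\varepsilon>0$, $0<\alpha\le1$ and positive function $g$, we have $|m(y)-m(x)|\le g(x)|y-x|^\alpha$ whenever $|y-x|\le\varepsilon$.
\end{assumption}

\begin{theorem}\label{nw}
Under Assumptions \ref{a1}, \ref{a4}, \ref{a5} and \ref{a6}, with $\delta_n=\sup_{|x|\le b_n}g(x)$,
\[
\sup_{|x|\le b_n}|\hat m(x)-m(x)|=O_P\bigl\{(\log n/c_n)^{1/2}+h^\alpha\delta_n\bigr\}.
\]
\end{theorem}

\begin{rem}
Bounds of the form in Assumption \ref{a5} are studied for Harris recurrent Markov chains in \cite[Section 2.3]{wc}. For a random walk the order is $c_n=\sqrt n\,h$. With this order and $p>2$, the condition $n=O(r_n)$ becomes $n^{1/p-1/2}=O(h\log n)$. The corresponding result \cite[Theorem 3.1]{wc} requires $n^{1/(p-1)-1/2}=o(h)$.
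\end{rem}

\section{Proofs of main results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
After scaling, $f$ and its Lipschitz constant are bounded by $1$. We may also assume that $E(|u_t|^{2p}\mid\F_{t-1})\le1$, and hence $E(u_t^2\mid\F_{t-1})\le1$. Indeed, for $M\ge1$ the variables $M^{-1}u_tI\{E(|u_t|^{2p}\mid\F_{t-1})\le M^{2p}\}$ are martingale differences for $\F_t$ with this property. They are no larger than $u_t$ in modulus, and they equal $u_t/M$ for all $t$ on an event whose probability tends to one as $M\to\infty$.

Put
\[
\lambda=\frac{\log n}{B_n},\qquad \theta=\frac{p-1}{2p},\qquad T=1+\theta\log n,\qquad \psi(z)=T^{1-2p}|z|^{2p}.
\]
For all large $n$,
\begin{equation}\label{large}
nh\ge1,\qquad T\le\log n,\qquad e^T\lambda^{2p-2}\le e.
\end{equation}
The last relation is an equality if $p=1$. If $p>1$, it holds because $\lambda^{2p}=(\log n)^{2p}/r_n\le n^{-1/2}$, so that $\lambda^{2p-2}\le n^{-\theta}$.

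Since $|z|\le\psi(z)$ for $|z|\ge T$, we have $|z|\le T+\psi(z)$ for all real $z$. Consequently,
\begin{equation}\label{key}
e^{z-\psi(z)}\le1+z+z^2+e^T|z|^{2p}.
\end{equation}
For $|z|\le1$, this follows from $e^z\le1+z+z^2$. For $|z|>1$, the left side is at most $e^T$, and $1+z+z^2>0$.

Fix $\|x\|\le b_n$, and write $f_t=f[(x_t+x)/h]$ and $z_t=\pm\lambda u_tf_t$, with the same sign for all $t$. As $f_t$ is $\F_{t-1}$-measurable and $|f_t|^{2p}\le f_t^2$, (\ref{key}) and (\ref{large}) give
\[
E\bigl(e^{z_t-\psi(z_t)}\mid\F_{t-1}\bigr)\le1+(\lambda^2+e^T\lambda^{2p})f_t^2\le e^{4\lambda^2f_t^2}.
\]
By successive conditioning, $\exp\sum_{t\le n}\{z_t-\psi(z_t)-4\lambda^2f_t^2\}$ has mean at most one. Now $\sum_{t\le n}f_t^2\le V_n$ and $\sum_{t\le n}\psi(z_t)\le R_n:=\sum_{t\le n}\psi(\lambda u_t)$, so
\begin{equation}\label{mean}
E\exp\bigl\{\pm\lambda S_n(x)-4\lambda^2V_n-R_n\bigr\}\le1.
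\end{equation}

The grid $G_n=\{y\in n^{-2}Z^d:\|y\|\le b_n\}$ has $O(n^{A-2})$ points, where $A=(k+2)d+2$. By (\ref{mean}), Markov's inequality and a union bound, the inequality
\begin{equation}\label{grid}
\lambda\max_{y\in G_n}|S_n(y)|\le A\log n+4\lambda^2V_n+R_n
\end{equation}
fails with probability $O(n^{-2})$. By the Borel--Cantelli lemma, it holds a.s.\ for all large $n$. Every $x$ with $\|x\|\le b_n$ lies within $n^{-2}$ of some $y\in G_n$, and then
\begin{equation}\label{lip}
\lambda|S_n(x)-S_n(y)|\le\frac1{n^2h}\sum_{t=1}^n|\lambda u_t|\le\frac{nT+R_n}{n}\le\log n+R_n.
\end{equation}
Moreover,
\[
\frac{R_n}{\log n}=\Bigl(\frac{\log n}{T}\Bigr)^{2p-1}\frac{U_n}{B_n^{2p}}\le C\,\frac{U_n}{r_n},
\]
because $T=1$ if $p=1$ and $T\ge\theta\log n$ if $p>1$. Adding (\ref{grid}) and (\ref{lip}) and dividing by $\log n$, we find that, a.s.\ for all large $n$,
\begin{equation}\label{path}
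\frac1{B_n}\sup_{\|x\|\le b_n}|S_n(x)|\le A+1+4\,\frac{V_n}{c_n}+C\,\frac{U_n}{r_n}.
\end{equation}

Since $EU_n\le n=O(r_n)$, this proves (\ref{inprob}). It also proves (\ref{as}) when $V_n=O(c_n)$ and $U_n=O(r_n)$, a.s. Finally, suppose that $\sum r_n^{-1}<\infty$. As $r_n$ is non-decreasing, $\sup_{n\ge2}U_n/r_n\le|u_1|^{2p}/r_2+\sum_{t\ge2}|u_t|^{2p}/r_t$. The right side has finite mean, so again $U_n=O(r_n)$, a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $h\le1/2$, for each $x$ at most one of the numbers $f[(t+x)/h]$ is non-zero. Hence $V_n\le1$ and $S_n(-t)=u_t$ for $t\le n$, so that $\sup_{|x|\le n}|S_n(x)|\ge\max_{t\le n}|u_t|$. Given constants $a_t\ge1$, let the $u_t$ be independent and symmetric with
\begin{equation}\label{errors}
P(|u_t|^{2p}=a_t)=a_t^{-1},\qquad P(u_t=0)=1-a_t^{-1}.
\end{equation}
Then $E|u_t|^{2p}=1$.

For (i), put $s_t=\sum_{j=2}^tB_j^{-2p}$, which tends to infinity. Take $a_1=1$ and $a_t=\max(1,B_t^{2p}s_t)$ for $t\ge2$. For every large $l$,
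\[
\sum_{l<t\le n}a_t^{-1}\ge1-s_l/s_n\to1\qquad\text{as }n\to\infty,
\]
so $\sum a_t^{-1}=\infty$. By the second Borel--Cantelli lemma, $|u_t|^{2p}=a_t$ infinitely often, a.s. Since $a_t/B_t^{2p}\to\infty$, part (i) follows.

For (ii), choose integers $0=n_0<n_1<\cdots$ with $n_j\ge2n_{j-1}$ and $n_jB_{n_j}^{-2p}\to\infty$. Take $a_t=n_j$ for $n_{j-1}<t\le n_j$. Then
\[
P\Bigl(\max_{t\le n_j}|u_t|^{2p}\ge n_j\Bigr)\ge1-(1-n_j^{-1})^{n_j/2}\ge1-e^{-1/2}
\]
for every $j$, which rules out (\ref{inprob}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nw}]
Only terms with $|x_t-x|\le Ch$ contribute to $\hat m(x)$. By Assumption \ref{a6}, for large $n$ and all $|x|\le b_n$ with $D_n(x)>0$,
\[
|\hat m(x)-m(x)|\le\frac1{D_n(x)}\Bigl|\sum_{t=1}^nu_tK[(x_t-x)/h]\Bigr|+Ch^\alpha\delta_n.
\]
Since $K^2\le CK$, the upper bound in Assumption \ref{a5} gives Assumption \ref{a3} with $f=K$. By Theorem \ref{main}, the sum on the right is $O_P[(c_n\log n)^{1/2}]$, uniformly in $|x|\le b_n$. The lower bound in Assumption \ref{a5} finishes the proof.
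\end{proof}

\end{document}
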